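\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\calA}{{\mathcal A}}
\newcommand{\XX}{{\mathbb X}}
\newcommand{\YY}{{\mathbb Y}}
\newcommand{\SSS}{{\mathbb S}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\UU}{{\mathbb U}}
\newcommand{\II}{{\mathbb I}}
\newcommand{\sR}{{\mathbb R}}
\newcommand{\sC}{{\mathbb C}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\title[Two-state quadratic regression and CLT]{Short proofs of the quadratic regression theorem and the central limit theorem for two-state algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

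\begin{abstract}
We prove the two-state Laha-Lukacs theorem of Bo\.zejko and Bryc by one summation of the formula that defines the cumulants. We also prove their central limit theorem by a direct count, which needs no cumulants, no free products and no regression.
\end{abstract}

\maketitle

\section{Introduction}

Laha and Lukacs \cite{LL} showed that linear regression and quadratic conditional variance single out the Meixner laws. A free counterpart is due to Bo\.zejko and Bryc \cite{BB06}, and a Boolean one to Anshelevich \cite{AnsII}. Ejsmont, Franz and Szpojankowski \cite{EFS} later treated the free case by subordination, using conditional expectations with respect to a trace.

Bo\.zejko and Bryc \cite[Theorem 2.1]{BB09} extended the theorem to algebras with two states, where such conditional expectations are in general unavailable. The resulting laws were studied by Anshelevich \cite{AnsEv} and by Anshelevich and M{\l}otkowski \cite{AM}. For $c$-free variables, Ejsmont \cite[Section 4.4]{Ejs} strengthened the theorem and proved its converse.

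Our first goal is a shorter proof of the theorem of \cite{BB09}, under its original hypotheses. The two earlier proofs that we know pass through a convolution recurrence for moments. They obtain it by sorting the terms of a cumulant expansion according to the length of a gap, deleting the gap and re-indexing, and they then convert it into an equation for power series. In \cite{BB09} this is done after subtracting one expansion from another. In \cite[Section 3]{Ejs} it is done for an auxiliary family of restricted moments. We need none of these steps. If one sums over the length of the word at the outset, all gaps become independent, and the two series to be compared differ visibly by one factor.

Our second goal is a direct proof of the application given in \cite{BB09}, a two-state version of Kargin's central limit theorem \cite{Kar}. Section \ref{S:CLT} reduces it to a term-by-term comparison of two sums, and shows that one of its assumptions is redundant.

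\subsection{Two-state cumulants and freeness}
Throughout, $\varphi$ and $\psi$ are states on a unital $*$-algebra $\calA$ with unit $\II$, and random variables are self-adjoint elements of $\calA$. In \cite{BB09} the state $\psi$ is tracial; we will not use this. For a random variable $\XX$ we consider the formal power series
\[
M_\XX(z)=\sum_{n\ge0}\varphi(\XX^n)z^n,\qquad m_\XX(z)=\sum_{n\ge0}\psi(\XX^n)z^n .
\]
Probability measures with these moments are called the $\varphi$-law and the $\psi$-law of $\XX$.

The two-state cumulants \cite{BLS,BB09} are the multilinear maps $R_k:\calA^k\to\sC$ defined recursively by
\begin{equation}\label{cum}
\varphi(a_1\cdots a_n)=\sum R_k(x_1,\dots,x_k)\,\psi(w_1)\cdots\psi(w_{k-1})\,\varphi(w_k).
\end{equation}
The sum is over all $k\ge1$ and all ways of cutting the string $a_1\dots a_n$ as
\[
x_1\,w_1\,x_2\,w_2\,\dots\,x_k\,w_k ,
\]
where each $x_r$ is a single letter and each \emph{gap} $w_r$ is a possibly empty string. A string stands for the product of its letters, and the empty string for $\II$. This is formula (1.1) of \cite{BB09}, with $x_r=a_{s_r}$. The term with $k=n$ is $R_n(a_1,\dots,a_n)$, so by induction $R_n(\XX,\dots,\XX)$ depends only on $M_\XX$ and $m_\XX$.

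\begin{definition}
Random variables $\XX,\YY$ are \emph{$(\varphi|\psi)$-free} if a cumulant with arguments in $\sC\langle\XX\rangle\cup\sC\langle\YY\rangle$ vanishes unless its arguments all lie in one of these two algebras.
\end{definition}

Freeness with respect to $\psi$ is not part of this definition.

\section{The quadratic regression theorem}

\begin{theorem}[{\cite[Theorem 2.1]{BB09}}]\label{T1}
Let $\XX,\YY$ be $(\varphi|\psi)$-free random variables with
\[
\varphi(\XX^n)=\varphi(\YY^n),\qquad \psi(\XX^n)=\psi(\YY^n)\qquad (n\ge1),
\]
normalized by $\varphi(\XX)=0$ and $\varphi(\XX^2)=1$. Put $\SSS=\XX+\YY$. If $a,c\in\sR$ and $b>-2$ satisfy
\begin{equation}\label{reg}
\varphi\big((\XX-\YY)^2\SSS^n\big)=c\,\varphi\big((4\II+2a\SSS+b\SSS^2)\SSS^n\big)\qquad(n\ge0),
\end{equation}
then, as formal power series,
\begin{equation}\label{main}
M_\SSS(z)=\frac{2+b-(2az+b)\,m_\SSS(z)}{2+b-(4z^2+2az+b)\,m_\SSS(z)}.
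\end{equation}
\end{theorem}

\begin{remark}
The denominator in \eqref{main} has constant term $2$, so it is invertible. No convergence is assumed.
\end{remark}

\begin{remark}
It is the route to identity \eqref{key} below that is shorter; the identity itself is known. Its coefficients are the recurrence of \cite{BB09}, and the sign rule \eqref{sign} is taken from that paper. The first formula in \eqref{two} is an instance of \cite[Theorem 5.1]{BLS}. For $c$-free variables the second can be assembled from \cite[Sections 3 and 4.1]{Ejs}, the closest earlier work, where it comes from the recurrence by induction. We read both formulas off \eqref{cum} and use none of these results.
\end{remark}

\subsection{Proof of Theorem \ref{T1}}
Write $M=M_\SSS$, $m=m_\SSS$, $\DD=\XX-\YY$ and
\[
Q=\sum_{n\ge2}\varphi(\DD^2\SSS^{n-2})z^n .
\]
Since $\XX$ and $\YY$ have the same moments, they have the same cumulants $\rho_k$, with $\rho_1=0$ and $\rho_2=1$. Mixed cumulants vanish, so for any signs $\eps_1,\dots,\eps_k$,
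\begin{equation}\label{sign}
R_k(\XX+\eps_1\YY,\dots,\XX+\eps_k\YY)=(1+\eps_1\cdots\eps_k)\rho_k .
\end{equation}

Apply \eqref{cum} to the strings $\SSS^n$ and $\DD\DD\SSS^{n-2}$, multiply by $z^n$, and sum over $n$. For the first string the lengths $j_1,\dots,j_k\ge0$ of the gaps now vary independently, and $z^n=z^kz^{j_1}\cdots z^{j_k}$. Hence each of $w_1,\dots,w_{k-1}$ contributes a factor $m$, and $w_k$ contributes $M$. For the second string $x_1=\DD$, so by \eqref{sign} a term vanishes unless the other $\DD$ is $x_2$. This forces $w_1$ to be empty and leaves the other gaps unrestricted. In both cases the cumulant is $2\rho_k$. Therefore
\begin{equation}\label{two}
M-1=\sum_{k\ge2}2\rho_k z^k m^{k-1}M,\qquad Q=\sum_{k\ge2}2\rho_k z^k m^{k-2}M,
\end{equation}
and so
\begin{equation}\label{key}
M-1=mQ .
\end{equation}

Since $\varphi(\SSS)=0$, assumption \eqref{reg} says that
\begin{equation}\label{regQ}
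Q=c\big(4z^2M+(2az+b)(M-1)\big).
\end{equation}
The coefficient of $z^2$ gives $2=c(4+2b)$, that is, $c=1/(2+b)$. Inserting \eqref{regQ} into \eqref{key} we get
\[
(2+b)(M-1)=m\big(4z^2M+(2az+b)(M-1)\big),
\]
and solving this linear equation for $M$ gives \eqref{main}. \qed

\begin{remark}
Identity \eqref{key} does not depend on \eqref{reg}, and $m$ is invertible. Reading the last paragraph backwards thus gives the converse as well: \eqref{main} implies \eqref{reg} with $c=1/(2+b)$. Compare \cite[Section 4.4]{Ejs}.
\end{remark}

\section{The $\varphi$-law of the summands}

The cases of constant and linear conditional variance, treated in \cite[Section 3]{BB09}, also follow from \eqref{two}. They do not require $\XX,\YY$ to be $\psi$-free.

\begin{proposition}\label{P1}
If the assumptions of Theorem \ref{T1} hold with $b=0$, then
\[
M_\XX(z)=\frac{1-az\,m_\XX(z)}{1-(z^2+az)\,m_\XX(z)} .
\]
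\end{proposition}

\begin{proof}
Let $F(t)=\sum_{k\ge2}\rho_kt^{k-2}$, so that $Q=2z^2MF(zm)$. By \eqref{regQ} and \eqref{key} we have $Q=2z^2M+azmQ$, and hence $F(zm)(1-azm)=1$. The series $zm=z+\cdots$ is invertible under composition, so $F(t)=1/(1-at)$. The summation that gave the first formula in \eqref{two}, applied to $\XX$, gives $M_\XX-1=z^2m_\XX F(zm_\XX)M_\XX$. It remains to solve for $M_\XX$.
\end{proof}

Suppose that $a=0$ and that the $\psi$-law of $\XX$ has compact support. Then $M_\XX$ converges near $0$, and the Cauchy transforms $G(z)=M_\XX(1/z)/z$ and $g(z)=m_\XX(1/z)/z$ satisfy
\begin{equation}\label{Gg}
G(z)=\frac1{z-g(z)} .
\end{equation}
For the centered semicircle law of variance $\sigma^2$ one has $g(z)=(z-\sqrt{z^2-4\sigma^2})/(2\sigma^2)$, and \eqref{Gg} becomes
\begin{equation}\label{gauss}
G(z)=\frac{(2\sigma^2-1)z-\sqrt{z^2-4\sigma^2}}{2+2(\sigma^2-1)z^2}.
\end{equation}
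This is the central limit law of \cite{BLS}.

\section{Central limit theorem under Kargin's condition}\label{S:CLT}

Kargin \cite{Kar} proved the free central limit theorem under a condition weaker than freeness, by Lindeberg's method. The two-state version in \cite{BB09} is proved by taking the free product of two copies of the sequence, transferring Kargin's condition to the doubled sequence through cumulants, verifying the regression property for subsequential limits, and applying Theorem \ref{T1}. As noted there, convergence also follows from the general theory of singleton conditions (see \cite{BS,AHO}), but further work is then needed to identify the limit.

The proof below gives convergence and the limit together. It combines two familiar devices: counting words without singletons, as in \cite{Spe,BS,AHO}, and cutting a word where its first letter recurs, as in the usual derivation of the Catalan recursion.

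Let $\XX_1,\XX_2,\dots$ be random variables. For a word $u=j_1\dots j_r$ in the positive integers, write $|u|=r$ and $\XX_u=\XX_{j_1}\cdots\XX_{j_r}$, with $\XX_\emptyset=\II$. A \emph{singleton} of $u$ is a letter that occurs in $u$ exactly once.

\begin{definition}[\cite{BB09}]
The sequence $(\XX_j)$ satisfies \emph{Condition A} for $(\varphi|\psi)$ if the following hold.
\begin{enumerate}
\item[(A1)] $\varphi(\XX_u)=0$ whenever $u$ has a singleton.
\item[(A2)] $\psi(\XX_u)=0$ whenever the first letter of $u$ is a singleton.
\item[(A3)] $\varphi(\XX_i\XX_u\XX_i\XX_v)=\varphi(\XX_i^2)\psi(\XX_u)\varphi(\XX_v)$ whenever the letter $i$ occurs in neither $u$ nor $v$.
\end{enumerate}
\end{definition}

Put
\[
B_n^2=\sum_{j=1}^n\varphi(\XX_j^2),\qquad b_n^2=\sum_{j=1}^n\psi(\XX_j^2),\qquad \UU_n=\frac1{B_n}\sum_{j=1}^n\XX_j .
\]

\begin{theorem}[{\cite[Theorem 4.1]{BB09}}]\label{T2}
Assume that
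\begin{enumerate}
\item $(\XX_j)$ satisfies {\rm(A1)} and {\rm(A3)};
\item $C_k:=\sup_{|u|=k}|\varphi(\XX_u)|$ is finite for every $k$;
\item $B_n^2/n\to S^2$ and $b_n^2/n\to s^2$, where $0<s,S<\infty$;
\item the $\psi$-moments of $b_n^{-1}\sum_{j=1}^n\XX_j$ converge to those of a compactly supported probability measure $\nu$.
\end{enumerate}
Then the $\varphi$-moments of $\UU_n$ converge to those of a unique compactly supported probability measure. Its Cauchy transform is given by \eqref{Gg} with
\[
g(z)=\int\frac{S}{Sz-sx}\,\nu(dx).
\]
\end{theorem}

\begin{remark}
The statement in \cite{BB09} assumes (A2) as well. Also, its arXiv version denotes the limits in (3) by $S$ and $s$, while its conclusion and proof use these letters for the square roots of the limits. Our normalization is the one forced by the fourth moment: by \eqref{rec} below, $\varphi(\UU_n^4)-1-b_n^2/B_n^2\to0$.
\end{remark}

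\begin{corollary}[{\cite[Corollary 4.2]{BB09}}]\label{C1}
Assume {\rm(1)--(3)}, and assume Condition A for $(\psi|\psi)$. Then the $\varphi$-law of $\UU_n$ converges to the law with Cauchy transform \eqref{gauss}, where $\sigma=s/S$.
\end{corollary}

\subsection{Proof of Theorem \ref{T2}}

\begin{lemma}\label{L1}
Under assumptions {\rm(1)--(3)}, the moments $\psi(\XX_u)$ are bounded over words of any given length, and for each $k\ge0$,
\begin{equation}\label{rec}
\varphi(\UU_n^{k+2})=\sum_{p=0}^k\psi(\UU_n^p)\,\varphi(\UU_n^{k-p})+O(n^{-1/2}).
\end{equation}
\end{lemma}

\begin{proof}
By (3), infinitely many $i$ satisfy $\varphi(\XX_i^2)\ge S^2/2$. Given $u$, choose such an $i$ that does not occur in $u$. By (A3),
\[
\psi(\XX_u)=\varphi(\XX_i\XX_u\XX_i)/\varphi(\XX_i^2).
\]
Thus $|\psi(\XX_u)|\le 2C_{|u|+2}/S^2$, and by (A1), $\psi(\XX_u)=0$ whenever $u$ has a singleton.

Expand $\varphi(\UU_n^{k+2})$ over words in the letters $1,\dots,n$. A word contributes only if its first letter recurs, and it is then uniquely of the form $iuiv$ with $i$ not in $u$. Summing over triples $(i,u,v)$ with $|u|+|v|=k$, we have
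\begin{align*}
B_n^{k+2}\varphi(\UU_n^{k+2})&=\sum_{(i,u,v):\ i\notin u}\varphi(\XX_i\XX_u\XX_i\XX_v),\\
B_n^{k+2}\sum_{p=0}^k\psi(\UU_n^p)\varphi(\UU_n^{k-p})&=\sum_{(i,u,v)}\varphi(\XX_i^2)\psi(\XX_u)\varphi(\XX_v).
\end{align*}
By (A3), the terms with $i$ in neither $u$ nor $v$ agree. In every other term, $i$ occurs at least three times in $iuiv$. Such a term vanishes, in either sum, if $iuiv$ has a singleton, since that letter is then a singleton of $u$ or of $v$. If there is no singleton, then $iuiv$ has at most $(k+1)/2$ distinct letters. This leaves $O(n^{(k+1)/2})$ uniformly bounded terms. Dividing by $B_n^{k+2}\sim S^{k+2}n^{(k+2)/2}$ gives \eqref{rec}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By (3) and (4), $\psi(\UU_n^p)\to m_p:=\int(sx/S)^p\,\nu(dx)$. Starting from $\varphi(\II)=1$ and $\varphi(\UU_n)=0$, induction in \eqref{rec} shows that the limits $M_k=\lim_n\varphi(\UU_n^k)$ exist and satisfy $M_{k+2}=\sum_{p=0}^km_pM_{k-p}$. Equivalently,
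\[
\sum_{k\ge0}M_kz^k=\Big(1-z^2\sum_{p\ge0}m_pz^p\Big)^{-1}.
\]
Since $\nu$ has compact support, the right-hand side is analytic near $0$, so $M_k$ grows at most exponentially. The sequence $(M_k)$ is positive definite, being a limit of positive definite sequences. By Hamburger's theorem it is the moment sequence of a probability measure, and the growth bound makes this measure compactly supported and unique. Replacing $z$ by $1/z$ in the last display gives \eqref{Gg} for large $|z|$, and hence for $\Im z>0$ by analytic continuation.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
The bound on $\psi(\XX_u)$ in Lemma \ref{L1} allows us to apply that lemma again, with $\psi$ in place of $\varphi$. Hence the $\psi$-moments of $b_n^{-1}\sum_{j=1}^n\XX_j$ converge to numbers $c_k$ with $c_0=1$, $c_1=0$ and $c_{k+2}=\sum_{p=0}^kc_pc_{k-p}$. These are the moments of the standard semicircle law, so (4) holds and Theorem \ref{T2} gives \eqref{gauss}. Since the limit has compact support, convergence of moments implies weak convergence.
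\end{proof}

\end{document}
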